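\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb Z}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Distance-regular graphs of girth at least eight]{An eigenvalue bound for distance-regular graphs\\ of girth at least eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to conjectures of Suzuki and Koolen, the girth of a distance-regular graph of valency $k\ge3$ is bounded by an absolute constant, namely $12$. We prove that if the girth is at least $8$, then every eigenvalue other than $\pm k$ has absolute value less than $3k^{9/10}$. The exponent improves to $3/4+o(1)$ as the girth grows. The bound does not involve the diameter, and nothing like it holds for girth $6$. It implies the girth conjecture, with $7$ in place of $12$ and with finitely many exceptions, for graphs that have an eigenvalue $\theta$ with $k^{0.91}\le|\theta|<k$, and for non-bipartite graphs of bounded chromatic number. Together with a divisibility argument it also bounds the girth absolutely when $k-1$ is prime, the squares of the eigenvalues are integers and $b_{D-1}\ge2$. The general conjecture remains open.
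\end{abstract}

\maketitle

\section{Introduction}

A connected graph $\Gamma$ of diameter $D$ is \emph{distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $x$ and $y$ are at distance $i$, the vertex $y$ has $c_i$, $a_i$ and $b_i$ neighbours at distance $i-1$, $i$ and $i+1$ from $x$, respectively. Such a graph is regular of valency $k=b_0$. Cycles aside, the largest girth among the known examples is $12$, attained by incidence graphs of generalised hexagons. Conjectures of Suzuki and Koolen say that for $k\ge3$ the girth $g$ is bounded, and in fact at most $12$; see~\cite[Section~18.7, Problem~32]{vDKT} and~\cite{BMO}. We call this the \emph{girth conjecture}.

The classical cases are the theorems on generalised polygons by Feit and Higman~\cite{FH} and on Moore graphs by Bannai and Ito~\cite{BI} and Damerell~\cite{Dam}. The graphs of valency $3$ and $4$ have been determined at the level of intersection arrays~\cite{BBS,BK}. Bang, Dubickas, Koolen and Moulton~\cite{BDKM} proved that each valency $k\ge3$ admits only finitely many distance-regular graphs, so $g$ is bounded by a function of $k$. Absolute bounds are known for distance-transitive graphs, by a theorem of Weiss~\cite{Weiss} that relies on the classification of finite simple groups, and for $Q$-polynomial graphs, where Lewis~\cite{Lewis} proved $g\le6$.

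The classical families of large diameter typically have non-trivial eigenvalues of the same order as $k$. We show that this feature alone, with no symmetry and no $Q$-polynomial property, is incompatible with girth at least $8$ when $k$ is large. For $g\ge8$ put
\begin{equation}\label{eq:gamma}
\gamma(g)\coloneqq1-\frac{\lfloor g/4\rfloor-1}{2\lfloor (g-1)/2\rfloor}\ \le\ \frac34+\frac{3}{2(g-1)}\;.
\end{equation}
For $g=8,9,10,11,12$ the values are $\frac56,\frac78,\frac78,\frac9{10},\frac45$. Thus $\gamma(g)\le\frac9{10}$ for all $g\ge8$.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a distance-regular graph of valency $k\ge3$ and girth $g\ge8$. Then every eigenvalue $\theta\ne\pm k$ of $\Gamma$ satisfies $|\theta|<3k^{\gamma(g)}$.
\end{thm}

The Odd graph of valency $k\ge4$ has girth $6$ and the eigenvalue $1-k$, so the threshold $8$ is within one of being optimal.

The general eigenvalue bounds that we know of depend on the diameter and do not save a power of $k$. Kivva~\cite{Kivva} obtained a spectral gap for graphs of bounded diameter with a dominant distance, and Pyber and Skresanov~\cite{PS} obtained a gap of order $k/D^2$. Qiao and Koolen~\cite{QK} showed that for fixed $D\ge3$ and $\alpha>0$ only finitely many non-bipartite distance-regular graphs have an eigenvalue at most $-\alpha k$. Recently Chen~\cite{Chen} derived diameter bounds from the intersection numbers at half the girth, by curvature and contraction estimates.

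Theorem~\ref{thm:main} gives the following cases of the girth conjecture. The case $C=3$ of part~(b) bears on the classification of $3$-chromatic distance-regular graphs begun by Blokhuis, Brouwer and Haemers~\cite{BBH}.

\begin{cor}\label{cor:girth}
In each of the following classes of distance-regular graphs of valency $k\ge3$, all but finitely many graphs have girth at most $7$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the graphs with an eigenvalue $\theta$ such that $k^{0.91}\le|\theta|<k$;
\item the non-bipartite graphs of chromatic number at most $C$, for any fixed $C$.
\end{enumerate}
\end{cor}

It also restricts the intersection array of a potential counterexample. For large $k$, the numbers $c_i$ have to pass from $o(k)$ to $k-o(k)$, or reach the end of the array, within a bounded number of steps.

\begin{cor}\label{cor:array}
In the situation of Theorem~\ref{thm:main}, at most two indices $i$ satisfy $a_i\ge3k^{\gamma(g)}$, and at most three satisfy $b_ic_i\ge9k^{2\gamma(g)}$.
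\end{cor}

\subsection*{Graphs without large eigenvalues}
We do not prove the girth conjecture in full. What is left are the graphs that resemble generalised polygons in having only small non-trivial eigenvalues. Here Theorem~\ref{thm:main} can serve as the size estimate in an integrality argument. We carry this out for one class, which contains the incidence graphs of the generalised hexagons of prime order.

\begin{thm}\label{thm:prime}
Consider the distance-regular graphs for which $k-1$ is prime, $b_{D-1}\ge2$, and the square of every eigenvalue is an integer. All but finitely many of them have girth at most $27$. In particular, their girth is bounded by an absolute constant.
\end{thm}

\subsection*{Sketch of a special case}
Suppose that $g=8$, that $k$ is large and that $\theta\approx sk$ for a fixed $s\in(0,1)$. Square the entries of the projection onto the $\theta$-eigenspace. The result is positive semidefinite, and after normalisation it defines a probability measure $\omega$ on the spectrum of $\Gamma$. Since $\Gamma$ has no short cycles, the first four moments of $\omega$ can be computed in the $k$-regular tree.

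In the tree, the corresponding measure consists of one atom $\xi\approx s^2k$ and a part of mass $O(1/k)$ in $[-2\sqrt k,2\sqrt k]$. Hence $\int x^2(x-\xi)^2\,d\omega=O(k^2)$. The integrand is non-negative and $\omega$ lives on $[-k,k]$, so
\[
\int x^3(x-\xi)^2\,d\omega=O(k^3)\;.
\]
The same integral is also $O(k^3)$ in the tree. But the fifth moment is the first that detects the $8$-cycles of $\Gamma$, and they raise it above its value in the tree by at least a constant times $k^4$. This is impossible.

The positivity of $\omega$ is the Krein condition~\cite[Section~2.3]{BCN}. Entrywise products were recently used by Hong, Hu and Lv~\cite{HHL} for a different bound on the smallest eigenvalue. The atom $\xi$ is the tree analogue of the discrete summand in a tensor product of complementary series representations~\cite{Repka}, and testing moments against polynomials of constant sign is the method of Chebyshev and Markov~\cite{Szego}. What we add is the comparison at the first moment where graph and tree disagree. There the error has a definite sign and a simple lower bound, whatever the rest of the intersection array is.

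\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} sets up $\omega$ and its counterpart in the tree. Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} and its corollaries from a single inequality, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:prime} contains the proof of Theorem~\ref{thm:prime}, and Section~\ref{sec:remarks} describes what remains open. The known results that we need are stated in Appendix~\ref{app:facts}.

\subsection*{Notation}
From now on $\Gamma$ is a finite distance-regular graph of valency $k\ge3$, diameter $D$ and girth $g\ge8$. We put
\[
q\coloneqq k-1,\qquad t\coloneqq\lfloor g/2\rfloor\ge4,\qquad r\coloneqq\lfloor t/2\rfloor=\lfloor g/4\rfloor\ge2\;.
\]
Then $t\le D$ and $(c_i,a_i,b_i)=(1,0,q)$ for $1\le i<t$. Moreover $c_t\ge2$ if $g$ is even, and $a_t\ge1$ if $g$ is odd. Recall that $a_i+b_i+c_i=k$, that $c_0=b_D=0$, and that the $b_i$ are non-increasing.

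\section{Preliminaries}\label{sec:prelim}

\subsection*{The Krein measure}
Let $A_i$ be the distance-$i$ matrix of $\Gamma$. The \emph{standard sequence} of an eigenvalue $\eta$ satisfies $u_0(\eta)=1$, $u_1(\eta)=\eta/k$ and
\begin{equation}\label{eq:standard}
c_iu_{i-1}(\eta)+a_iu_i(\eta)+b_iu_{i+1}(\eta)=\eta\,u_i(\eta)\qquad(1\le i\le D)\;,
\end{equation}
where we set $u_{D+1}(\eta)\coloneqq0$. We use the Krein condition in the following form.

\begin{lem}\label{lem:krein}
For every eigenvalue $\theta$ there is a probability measure $\omega$ on the set of eigenvalues of $\Gamma$ such that $\int u_i\,d\omega=u_i(\theta)^2$ for $0\le i\le D+1$.
\end{lem}
\begin{proof}
Let $M_\eta\coloneqq\sum_{i=0}^Du_i(\eta)A_i$. By Fact~\ref{fact:drg}, these matrices are positive multiples of the projections onto the eigenspaces and form a basis of the span of the $A_i$. The entrywise square $\sum_iu_i(\theta)^2A_i$ of $M_\theta$ is positive semidefinite by Schur's product theorem. It therefore equals $\sum_\eta\omega(\eta)M_\eta$ with $\omega(\eta)\ge0$. Now compare the coefficients of $A_i$. The case $i=0$ shows that the total mass is $1$, and the case $i=D+1$ is trivial.
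\end{proof}

\subsection*{The tree}
The spherical functions of the $k$-regular tree~\cite{FP} are given by the polynomials
\[
\phi_0(x)\coloneqq1,\qquad\phi_1(x)\coloneqq x/k,\qquad q\,\phi_{i+1}(x)\coloneqq x\,\phi_i(x)-\phi_{i-1}(x)\quad(i\ge1)\;.
\]
For $i\ge1$ the polynomial $\phi_i$ has degree $i$ and leading coefficient $1/(kq^{i-1})$, and $\phi_i(-x)=(-1)^i\phi_i(x)$. By~\eqref{eq:standard}, every eigenvalue $\eta$ satisfies
\begin{equation}\label{eq:agree}
u_i(\eta)=\phi_i(\eta)\qquad(0\le i\le t)\;.
\end{equation}

Let $T$ be the operator on arbitrary real sequences $w=(w(i))_{i\ge0}$ defined by
\[
(Tw)(0)\coloneqq k\,w(1)\qquad\text{and}\qquad(Tw)(i)\coloneqq w(i-1)+q\,w(i+1)\quad(i\ge1)\;.
\]
This is the adjacency operator of the tree, acting on functions of the distance from a root. For all $w$ and $i$ we have
\begin{equation}\label{eq:evaluate}
\bigl(\phi_i(T)w\bigr)(0)=w(i)\;.
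\end{equation}
This is clear for $i\le1$, and inductively $q\bigl(\phi_{i+1}(T)w\bigr)(0)=(Tw)(i)-w(i-1)=q\,w(i+1)$.

Given an eigenvalue $\theta$ of $\Gamma$, define a sequence $f$ and a linear functional $L$ on real polynomials by
\[
f(i)\coloneqq\phi_i(\theta)^2\qquad\text{and}\qquad L(P)\coloneqq\bigl(P(T)f\bigr)(0)\;.
\]
By~\eqref{eq:evaluate}, $L(\phi_i)=\phi_i(\theta)^2$ for all $i$. Together with Lemma~\ref{lem:krein} and~\eqref{eq:agree} this shows that
\begin{equation}\label{eq:moments}
\int P\,d\omega=L(P)\qquad\text{whenever }\deg P\le t\;.
\end{equation}

\section{Reduction to an inequality at half the girth}\label{sec:reduction}

Every real $\theta$ with $2\sqrt q<|\theta|<k$ can be written uniquely as
\begin{equation}\label{eq:param}
\theta=qs+\frac1s\qquad\text{with}\quad q^{-1/2}<|s|<1\;.
\end{equation}
We write $\sigma\coloneqq s^2$.

\begin{thm}\label{thm:ineq}
Let $\theta$ be an eigenvalue of $\Gamma$ of the form~\eqref{eq:param}, with $\sigma\ge4/\sqrt q$. Then
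\[
(c_t-1)\,\sigma^{t-1}+\frac{a_t}{4}\,\sigma^t\ \le\ 19\,q^{1-r}\;.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\coloneqq\lfloor(g-1)/2\rfloor$ and $\delta\coloneqq(r-1)/m$, so that $\gamma(g)=1-\delta/2$. Since $m\ge t-1$, we have $\delta\le\frac12$. There is nothing to prove if $|\theta|\le2\sqrt q$, so let $\theta$ be as in~\eqref{eq:param}.

Suppose that $\sigma\ge4q^{-\delta}$. Then Theorem~\ref{thm:ineq} applies, and $\sigma^m\ge4^mq^{1-r}$. If $g$ is even, then $m=t-1\ge3$ and $c_t\ge2$. If $g$ is odd, then $m=t\ge4$ and $a_t\ge1$. In both cases the left-hand side in Theorem~\ref{thm:ineq} is at least $64\,q^{1-r}$, which is impossible. Hence $|s|<2q^{-\delta/2}$, and
\[
|\theta|=q|s|+\frac1{|s|}<2q^{\gamma(g)}+\sqrt q<3k^{\gamma(g)}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
By Fact~\ref{fact:BDKM} it suffices to bound $k$ for the members of girth at least $8$. In~(a), Theorem~\ref{thm:main} gives $k^{0.91}<3k^{0.9}$. In~(b) the smallest eigenvalue is not $-k$, so Theorem~\ref{thm:main} and Fact~\ref{fact:hoffman} give $C>k^{0.1}/3$.
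\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:array}]
Let $\Lambda\coloneqq3k^{\gamma(g)}$. By Theorem~\ref{thm:main}, the matrix $J$ of Fact~\ref{fact:drg} has at most one eigenvalue that is at least $\Lambda$. By interlacing, the same holds for its principal submatrices.

Among three indices with $a_i\ge\Lambda$ there would be two, $i$ and $j$, with $j\ge i+2$. The submatrix on $\{i,j\}$ would then be diagonal with both entries at least $\Lambda$. Among four indices with $b_ic_i\ge\Lambda^2$ there would be two with $j\ge i+3$. The submatrix on $\{i-1,i,j-1,j\}$ would then be a direct sum of two non-negative $2\times2$ blocks. Their off-diagonal entries are at least $\Lambda$, because $b_{i-1}\ge b_i$ and $b_{j-1}\ge b_j$. In either case the submatrix would have two eigenvalues that are at least $\Lambda$.
\end{proof}

\section{Girth at least eight}\label{sec:proof}

This section is devoted to Theorem~\ref{thm:ineq}.

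\subsection*{Setup}
Fix $\theta$, $s$ and $\sigma$ as in the theorem, and let $\omega$, $f$ and $L$ be the associated objects from Section~\ref{sec:prelim}. From $4/\sqrt q\le\sigma<1$ we get
\begin{equation}\label{eq:large}
q\ge17,\qquad q\sigma>16,\qquad\frac1\sigma\le\frac{q\sigma}{16},\qquad2\sqrt q\le\frac{q\sigma}2\;.
\end{equation}
We use the abbreviations
\[
y_i\coloneqq\phi_i(\theta),\qquad\xi\coloneqq q\sigma+\frac1\sigma,\qquad\beta\coloneqq\frac{q(1-\sigma)}{k(q\sigma-1)}\;,
\]
and
\[
\Delta\coloneqq(c_t-1)(y_{t-1}-y_{t+1})^2+a_t(y_t-y_{t+1})^2\;.
\]
By~\eqref{eq:large} we have $0<\beta\le(1-\sigma)/15$. The recurrence for the $y_i$ has characteristic roots $s$ and $1/(qs)$. Checking the cases $i=0$ and $i=1$, we find that
\begin{equation}\label{eq:explicit}
y_i=(1+\beta)s^i-\beta(qs)^{-i}\qquad(i\ge0)\;.
\end{equation}

\subsection*{Outline}
There are three steps.
\begin{enumerate}[label=\textup{(\arabic*)}]
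\item On monic polynomials of degree $t+1$, the integral against $\omega$ exceeds $L$ by at least $q^t\Delta$ (Lemma~\ref{lem:jump}). Lemma~\ref{lem:delta} bounds $\Delta$ from below.
\item The functional $L$ is small on multiples of $x-\xi$ that are small on $[-2\sqrt q,2\sqrt q]$ (Lemma~\ref{lem:atom}).
\item One such multiple is monic of degree $t+1$ and non-positive on $[-k,k]$. Its integral is then non-positive, which bounds $\Delta$ from above.
\end{enumerate}

\subsection*{The first moment that differs}

\begin{lem}[Moment Lemma]\label{lem:jump}
Every monic polynomial $P$ of degree $t+1$ satisfies $\int P\,d\omega-L(P)\ge q^t\Delta$.
\end{lem}
\begin{proof}
Write $a,b,c$ for $a_t,b_t,c_t$, so that $b=q-a-(c-1)\ge0$. Put
\[
\Psi(x)\coloneqq(x-a)\phi_t(x)-c\,\phi_{t-1}(x)=q\,\phi_{t+1}(x)-a\,\phi_t(x)-(c-1)\phi_{t-1}(x)\;.
\]
By~\eqref{eq:standard} and~\eqref{eq:agree}, $\Psi(\eta)=b\,u_{t+1}(\eta)$ for every eigenvalue $\eta$. This includes the case $t=D$, where both sides vanish. Lemma~\ref{lem:krein} and the inequality $u^2\ge2uy-y^2$ give
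\[
\int\Psi\,d\omega=b\,u_{t+1}(\theta)^2\ \ge\ 2y_{t+1}\Psi(\theta)-b\,y_{t+1}^2\;.
\]
Expand $\Psi$ on both sides and apply~\eqref{eq:moments} to $\phi_t$ and $\phi_{t-1}$. We obtain
\begin{multline*}
q\int\phi_{t+1}\,d\omega-a\,y_t^2-(c-1)y_{t-1}^2\\
\ge\ (q+a+c-1)\,y_{t+1}^2-2a\,y_ty_{t+1}-2(c-1)y_{t-1}y_{t+1}\;.
\end{multline*}
As $L(\phi_{t+1})=y_{t+1}^2$, this rearranges to
\[
\int\phi_{t+1}\,d\omega-L(\phi_{t+1})\ \ge\ \Delta/q\;.
\]
Finally, $P-kq^t\phi_{t+1}$ has degree at most $t$. So~\eqref{eq:moments} gives $\int P\,d\omega-L(P)\ge kq^{t-1}\Delta\ge q^t\Delta$.
\end{proof}

\begin{lem}\label{lem:delta}
We have $\Delta\ge\frac{16}{25}(1-\sigma)^2\bigl((c_t-1)\sigma^{t-1}+\frac14a_t\sigma^t\bigr)$.
\end{lem}
\begin{proof}
First let $s>0$. Then $0<1/(qs)<s$, so all $y_i$ are positive by~\eqref{eq:explicit}. Since $\beta\le\frac2{15}(1-s)$, the same formula gives
\[
y_i-y_{i+1}\ \ge\ s^i(1-s)-\beta s^i\ \ge\ \tfrac45s^i(1-s)\;.
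\]
Adding the cases $i=t-1$ and $i=t$ yields $y_{t-1}-y_{t+1}\ge\frac45s^{t-1}(1-\sigma)$. Also $y_t-y_{t+1}\ge\frac25s^t(1-\sigma)$, because $1-s\ge(1-\sigma)/2$. This proves the claim for $s>0$.

Replacing $s$ by $-s$ replaces $y_i$ by $(-1)^iy_i$. That leaves $|y_{t-1}-y_{t+1}|$ unchanged and increases $|y_t-y_{t+1}|$.
\end{proof}

\subsection*{Removing the atom}
The sequence $f$ decays too slowly to be square-summable on the tree. Applying $T-\xi$ removes its slowest term. It also produces the factor $(1-\sigma)^2$, which matches the one in Lemma~\ref{lem:delta} and lets us treat eigenvalues arbitrarily close to $\pm k$.

\begin{lem}[Atom Lemma]\label{lem:atom}
Every real polynomial $Q$ satisfies
\[
\bigl|L\bigl((x-\xi)Q\bigr)\bigr|\ \le\ \frac65\cdot\frac{(1-\sigma)^2}{\sigma}\max_{|x|\le2\sqrt q}|Q(x)|\;.
\]
\end{lem}
\begin{proof}
Let $w\coloneqq(T-\xi)f$ and $\kappa\coloneqq q(1-\sigma)^2/(k\sigma)$. As $\theta^2=q^2\sigma+2q+1/\sigma$, we have
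\[
w(0)=\theta^2/k-\xi=-\kappa\;.
\]
Squaring~\eqref{eq:explicit} gives
\[
f(i)=(1+\beta)^2\sigma^i-2\beta(1+\beta)q^{-i}+\beta^2(q^2\sigma)^{-i}\;.
\]
At every position $i\ge1$, the operator $T-\xi$ multiplies the geometric sequence $(z^i)$ by $qz+1/z-\xi$. For $z=\sigma$, $z=1/q$ and $z=1/(q^2\sigma)$ this factor is
\[
0,\qquad\frac{(1-\sigma)(q\sigma-1)}\sigma=\frac\kappa\beta\qquad\text{and}\qquad\frac{(q-1)(q^2\sigma^2-1)}{q\sigma}=\frac{\kappa(1+2\beta)}{\beta^2}\;,
\]
respectively. The last equality uses $1+2\beta=\frac{(q-1)(q\sigma+1)}{k(q\sigma-1)}$. Hence for $i\ge1$
\[
w(i)=-\kappa\bigl((2+2\beta)q^{-i}-(1+2\beta)(q^2\sigma)^{-i}\bigr)\;.
\]
Since $q^2\sigma>q$ and $\beta\le\frac1{15}$, it follows that $|w(i)|\le\frac{32}{15}\kappa q^{-i}$. In the norm of Fact~\ref{fact:tree}, and using $q\ge17$,
\[
\norm{w}^2\ \le\ \kappa^2\Bigl(1+\Bigl(\frac{32}{15}\Bigr)^2\frac{q+1}{q(q-1)}\Bigr)\ <\ \Bigl(\frac65\kappa\Bigr)^2\;.
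\]
Now $L\bigl((x-\xi)Q\bigr)=\bigl(Q(T)w\bigr)(0)$, which is at most $\norm{Q(T)w}$ in absolute value. The claim follows from Fact~\ref{fact:tree} and $\kappa\le(1-\sigma)^2/\sigma$.
\end{proof}

\subsection*{Choosing the test polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $R$ be the Chebyshev polynomial of degree $r-1\ge1$ for the interval $[-2\sqrt q,2\sqrt q]$, defined by
\[
R(2\sqrt q\cos\vartheta)=2q^{(r-1)/2}\cos\bigl((r-1)\vartheta\bigr)\;.
\]
It is monic. Note that $t-2r\in\{0,1\}$, and put
\[
P(x)\coloneqq(x-k)(x+k)^{t-2r}(x-\xi)^2R(x)^2\;.
\]
Then $P$ is monic of degree $t+1$, and $P\le0$ on $[-k,k]$. So $\int P\,d\omega\le0$, and Lemma~\ref{lem:jump} gives
\begin{equation}\label{eq:compare}
q^t\Delta\le|L(P)|\;.
\end{equation}

For $|x|\le2\sqrt q$ we have $|x-k|\le(\sqrt q+1)^2$ and $|x^2-k^2|\le k^2$. With~\eqref{eq:large} this shows that on this interval
\[
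\bigl|(x-k)(x+k)^{t-2r}\bigr|\le\tfrac{25}{16}q^{1+t-2r},\qquad|x-\xi|\le\tfrac{25}{16}q\sigma,\qquad R(x)^2\le4q^{r-1}\;.
\]
Lemma~\ref{lem:atom}, applied to $Q=P/(x-\xi)$, therefore yields
\[
|L(P)|\ \le\ \frac65\Bigl(\frac{25}{16}\Bigr)^2\cdot4\,(1-\sigma)^2q^{t-r+1}\ \le\ 12(1-\sigma)^2q^{t-r+1}\;.
\]
By~\eqref{eq:compare}, $\Delta\le12(1-\sigma)^2q^{1-r}$. Compare this with Lemma~\ref{lem:delta} and cancel $(1-\sigma)^2$. The theorem follows, since $12\cdot\frac{25}{16}<19$.
\end{proof}

\section{Valency one more than a prime}\label{sec:prime}

We turn to Theorem~\ref{thm:prime}. The plan is to isolate the eigenvalues whose squares are divisible by $k-1$, and to expand the polynomial with these roots in Chebyshev polynomials. The girth makes the lowest coefficients highly divisible, and Theorem~\ref{thm:main} makes them so small that they must vanish.

\subsection*{Setup}
Let $\Gamma$ belong to the class in Theorem~\ref{thm:prime}, and write $p\coloneqq k-1$ and $n\coloneqq t-2$. Define monic polynomials by
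\[
U_{-1}\coloneqq0,\qquad U_0\coloneqq1,\qquad U_{i+1}\coloneqq xU_i-pU_{i-1}\quad(i\ge0)\;.
\]
Let $\chi(x)\coloneqq\det(xI-J)$, with $J$ as in Fact~\ref{fact:drg}. Let $V_i$ be the principal minor of $xI-J$ on the indices $0,\dots,i-1$, and $W_i$ the one on $i,\dots,D$. Expanding these tridiagonal determinants gives $V_i=U_i-U_{i-2}$ for $1\le i\le t$, as well as
\begin{gather}
W_{D+1}=1,\qquad W_D=x-a_D,\qquad W_i=(x-a_i)W_{i+1}-b_ic_{i+1}W_{i+2}\quad(i<D)\;,\label{eq:W}\\
\chi=V_tW_t-p\,c_tV_{t-1}W_{t+1}\;.\label{eq:chi}
\end{gather}

Let $F$ be the product of $x-\theta$ over the distinct eigenvalues $\theta$ with $p\mid\theta^2$, and let $N\coloneqq\deg F$. This set of eigenvalues is closed under algebraic conjugation and does not contain $\pm k$. So $F$ is a product of factors $x-pv$ and $x^2-pv$ with $v\in\Z$, and
\[
\chi=FH\qquad\text{with}\quad H\in\Z[x],\quad p\nmid H(0)\;.
\]

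\subsection*{The degree and the coefficients of $F$}

\begin{lem}[Degree Lemma]\label{lem:degree}
We have $N\in\{n,n+1\}$.
\end{lem}
\begin{proof}
Modulo $p$ we have $F\equiv x^N$ and, by~\eqref{eq:chi}, $\chi\equiv x^n(x^2-1)W_t$. Hence $N-n$ is the order of vanishing at $0$ of $W_t$ modulo $p$. Suppose that it is at least $2$. Then $D\ge t+1$. For $t\le i\le D-1$ we have $2\le b_i\le p-1$, and therefore also $1\le c_i\le p-1$.

We claim that $p\nmid W_{t+1}(0)$. Otherwise $p$ divides both $W_t(0)$ and $W_{t+1}(0)$. Then~\eqref{eq:W} shows successively that $p\mid W_i(0)$ for $t\le i\le D$, and finally that $p\mid b_{D-1}c_D$. So $p$ divides $a_D$ and $c_D$, whose sum is $p+1$. This proves the claim.

Consider the valuation $\nu\bigl(\sum_iz_ix^i\bigr)\coloneqq\min_i\bigl(i+2v_p(z_i)\bigr)$ on $\Z[x]$, where $v_p$ is the $p$-adic valuation. The factorisation of $\chi$ gives $\nu(\chi)=N\ge n+2$. On the other hand $\nu(U_i)=i$, so $\nu(V_t)=n$ and $\nu(V_{t-1})=n-1$. By assumption $\nu(W_t)\ge2$, and by the claim $\nu(c_tW_{t+1})=0$. The first term in~\eqref{eq:chi} thus has valuation at least $n+2$, and the second has valuation exactly $n+1$. So $\nu(\chi)=n+1$, a contradiction.
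\end{proof}

\begin{lem}[Divisibility Lemma]\label{lem:div}
Write $F=\sum_{i=0}^Ne_iU_i$ with $e_i\in\Z$. Then $p^{n-i}\mid e_i$ for all $i<n$.
\end{lem}
\begin{proof}
Let $\mathcal I$ be the subgroup of $\Z[x]$ generated by the polynomials $p^{\max(n-i,0)}U_i$ with $i\ge0$. It is an ideal, because $xU_i=U_{i+1}+pU_{i-1}$. It contains $V_t=U_{n+2}-U_n$ and $pV_{t-1}=pU_{n+1}-pU_{n-1}$, and hence $\chi$ by~\eqref{eq:chi}.

The ideal also contains $p^n$ and $U_n$, and $U_n\equiv x^n\pmod p$. So $p$ and $x$ are nilpotent in $\Z[x]/\mathcal I$. As $p\nmid H(0)$, the polynomial $H$ is a unit in this ring. Therefore $F\in\mathcal I$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Fact~\ref{fact:BDKM} we may assume that $p>42k^{24/25}$. Suppose that $g\ge28$. Then $n\ge12$. Moreover $\gamma(g)\le\frac45$, by direct evaluation for $g\le30$ and by~\eqref{eq:gamma} for $g\ge31$. So all roots of $F$ have absolute value less than $3k^{4/5}$.

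Let $0\le i\le7$ and $j\coloneqq n-i\ge5$. The non-zero polynomial $F-\sum_{l\le i}e_lU_l$ has at least $i+1$ distinct zeros in $(-2\sqrt p,2\sqrt p)$, by Fact~\ref{fact:zeros}. By Rolle's theorem its $i$-th derivative vanishes at some point $z$ of this interval, that is, $e_i=F^{(i)}(z)/i!$. Every root of $F$ is within $5k^{4/5}$ of $z$. Also $N-i\le j+1\le\frac65j$ by Lemma~\ref{lem:degree}. Hence
\[
|e_i|\ \le\ \binom Ni\bigl(5k^{4/5}\bigr)^{N-i}\ \le\ 2^7\bigl(10k^{4/5}\bigr)^{6j/5}\ \le\ \bigl(42k^{24/25}\bigr)^j\ <\ p^j\;.
\]
By Lemma~\ref{lem:div}, $e_i$ is a multiple of $p^j$, so $e_i=0$.

Thus $e_0=\dots=e_7=0$, and Fact~\ref{fact:zeros} shows that $F$ has at least eight distinct roots in $(-2\sqrt p,2\sqrt p)$. But the square of every root of $F$ is a multiple of $p$. This leaves only the seven values $0$, $\pm\sqrt p$, $\pm\sqrt{2p}$ and $\pm\sqrt{3p}$, a contradiction.
\end{proof}

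\section{Concluding remarks}\label{sec:remarks}

\subsection*{Limits of the method}
If $\sigma<q^{-1/2}$, that is, if $|\theta|<q^{3/4}+q^{1/4}$, then $f$ is itself square-summable on the tree. In that case $L$ has no atom outside $[-2\sqrt q,2\sqrt q]$, and the increase in Lemma~\ref{lem:jump} need not be large enough for a contradiction. So $3/4$ is the natural limit of this argument. We do not know whether girth at least $8$ forces $|\theta|=O(\sqrt k)$, as it does for generalised polygons.

\subsection*{Girth seven}
For $g\in\{6,7\}$ one has $r=1$, and the saving $q^{1-r}$ in Theorem~\ref{thm:ineq} disappears. For $g=6$ it must disappear, because of the Odd graphs. We leave open whether $|\theta|=o(k)$ holds for $g=7$.

\subsection*{The remaining cases of the conjecture}
Each hypothesis of Theorem~\ref{thm:prime} has a specific role. Integrality of the squares gives $F$ integer coefficients. The condition $b_{D-1}\ge2$ keeps the far end of the intersection array from contributing further roots to $F$. Primality of $k-1$ makes $p$ larger than the eigenvalues; for composite $k-1$, different prime factors may select different sets of eigenvalues. We do not know how to remove any of the three.

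\appendix
\section{Known results}\label{app:facts}

\begin{fact}[{\cite[Section~4.1]{BCN}}]\label{fact:drg}
A distance-regular graph of diameter $D$ has exactly $D+1$ distinct eigenvalues, all in $[-k,k]$. They are the eigenvalues of the symmetric tridiagonal matrix $J$, indexed by $0,\dots,D$, with $J_{ii}=a_i$ and $J_{i-1,i}=\sqrt{b_{i-1}c_i}$. The orthogonal projection onto the $\eta$-eigenspace is a positive multiple of $\sum_iu_i(\eta)A_i$, and these projections form a basis of the span of $A_0,\dots,A_D$.
\end{fact}

\begin{fact}[{\cite{BDKM}}]\label{fact:BDKM}
For each $k\ge3$, the number of distance-regular graphs of valency $k$ is finite.
\end{fact}

\begin{fact}[Hoffman's bound, {\cite{Hof}}]\label{fact:hoffman}
A $k$-regular graph with $k\ge1$ and smallest eigenvalue $\theta$ has chromatic number at least $1+k/|\theta|$.
\end{fact}

\begin{fact}\label{fact:tree}
Let $\norm{w}^2\coloneqq w(0)^2+\sum_{i\ge1}kq^{i-1}w(i)^2$. If $\norm w<\infty$, then every real polynomial $Q$ satisfies $\norm{Q(T)w}\le\norm w\max_{|x|\le2\sqrt q}|Q(x)|$.
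\end{fact}
\begin{proof}
The operator $T$ has non-negative entries and is symmetric for this norm. The positive sequence $v(i)=q^{-i/2}$ satisfies $Tv\le2\sqrt q\,v$, so $\norm T\le2\sqrt q$ by Schur's test. Now apply the spectral theorem.
\end{proof}

\begin{fact}[{\cite[Section~3.3]{Szego}}]\label{fact:zeros}
The polynomials $U_i$ of Section~\ref{sec:prime} are orthogonal for the weight $\sqrt{4p-x^2}$ on $(-2\sqrt p,2\sqrt p)$. Consequently, a non-zero real linear combination of the $U_l$ with $l>i$ changes sign at least $i+1$ times in this interval.
\end{fact}

\end{document}
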